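\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\allowdisplaybreaks[4]

\begin{document}

\title[The Dunkl kernel and intertwining operator in rank two]{The Dunkl kernel and intertwining operator for all complex reflection groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

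\begin{abstract}
De Bie and Lian expressed the Dunkl kernel and the intertwining operator of a real dihedral group, with non-negative multiplicities, by finite-dimensional integrals.

We obtain such expressions for every irreducible finite complex reflection group of rank two, including the nineteen exceptional groups $G_4,\ldots,G_{22}$, and for every complex multiplicity for which the intertwining operator exists. The generalized Bessel function is an Euler-type integral of a single ${}_0F_{N-1}$ series, and the Dunkl kernel arises from it by an explicit differential-difference operator. The integral has dimension $6$, $10$ or $17$ for the exceptional groups. We also give a closed formula for the inverse of the intertwining operator, and for the intertwiner between any two regular multiplicities. The key fact is that a finite product of Euler transforms conjugates the invariant Dunkl operators to the two partial derivatives on the orbit space.
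\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite reflection group and a multiplicity function determine a commuting family of deformed partial derivatives. These operators are due to Dunkl \cite{D} for real groups, and to Dunkl and Opdam \cite{DO} for complex ones. Two objects control their analysis. The {\em Dunkl kernel} $E$ is their normalized joint eigenfunction. The {\em intertwining operator} $V$ carries the ordinary derivatives to the Dunkl operators, and sends the exponential function to $E$.

For real groups the general theory is by now well developed. R\"osler \cite{R} proved that $V$ is given by probability measures when the multiplicities are non-negative. Jiang, Jing, Liu and Wang \cite{JJLW} described these measures through the infinite paths of a Markov chain, and Youssfi \cite{Y} obtained representing distributions for all regular complex multiplicities.

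Formulas involving only finitely many integrations of explicit functions are much rarer. Besides rank one, they are known in type $A$, see e.g.\ \cite{S}, and for dihedral groups. For the latter, after the work in \cite{Dn, DDY, AD, CDL, X}, De Bie and Lian \cite[Section 4]{DL} wrote the kernel as an integral of a Humbert function and deduced an integral expression for $V$. Their starting point is the expansion of $E$ in Dunkl harmonics. This requires a Dunkl Laplacian, which a non-real irreducible group does not have. For the imprimitive complex groups, expansions in Jack polynomials can be used instead \cite{DO}. For general complex groups the kernel was studied by Griffeth and Juteau \cite{GJ}, but we know of no closed formula for any of the exceptional ones.

In this paper we treat all of rank two. Let $N$ be the order of the image of the group in $PU(2)$, and let $b$ be the multiplicity in the coordinates (\ref{bdef}). Our formulas for the generalized Bessel function and the Dunkl kernel are
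\[
J_b(x,y)=\int\Psi_b(\Omega(t;x,y))\,d\omega_b(t),\qquad
E_b(x,y)=\frac{N^2}{\nu(b)}\,\Theta(T_b,y)\big[\Delta(x)J_{b+1}(x,y)\big],
\]
see Theorems \ref{bessel} and \ref{kernel}. Here $\Psi_b$ is a ${}_0F_{N-1}$ series, $\Omega$ is a rational function, $\omega_b$ is a finite product of beta measures, $\nu(b)$ is a product of linear factors, and $\Theta$, $\Delta$ are polynomials. All of them are explicit. The resulting integral for $E_b$ converges whenever the multiplicities have non-negative real parts, and finitely many further shifts of $b$ reach every regular multiplicity. Theorem \ref{inter} gives $V_b$, $V_b^{-1}$ and $V_bV_{b'}^{-1}$ on all polynomials.

The method is different from that of \cite{DL}. On homogeneous invariants, an invariant Dunkl operator becomes a Fuchsian operator of order $N$. Klein's relation (\ref{klein}) says that its local data satisfy the numerical condition for rigidity. One therefore expects the algorithm of Katz \cite{K}, in the scalar form of Oshima \cite{Os}, to lower the order to one. Our Lemma \ref{step} is a variant of their reduction step. We prove it directly, because we need its action on polynomials and its exact normalization. Cherednik algebras on curves were introduced in \cite{E}, and Fuchsian equations attached to them appear, in the elliptic case, in \cite{ACL}. The idea of recovering the kernel from the Bessel function goes back to Opdam \cite{Op}, and parameter shifts were used for this purpose in \cite{DDY, AD}.

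Section 2 fixes the setting. Section 3 constructs the Euler transforms and proves the conjugation theorem. Section 4 contains the formulas for the Bessel function, the kernel and the intertwining operator, followed by examples. Conclusions and a table of notations close the paper.

\section{Preliminaries}

We write $(z)_n=\Gamma(z+n)/\Gamma(z)$ for all $n\in\Z$, so that
\begin{equation}\label{poch}
(1-z)_{-n}=(-1)^n/(z)_n .
\end{equation}
The pairing $\langle x,y\rangle=x_1y_1+x_2y_2$ is bilinear, and $\cP=\C[x_1,x_2]$.

\subsection{Reflection groups of rank two}
The facts in this subsection are classical, see \cite{LT}. A reducible group of rank two is a product of two groups of rank one. So let $W\subset U(2)$ be an irreducible finite reflection group. Its image in $PU(2)$, of order $N$, has three orbits $\cA_1,\cA_2,\cA_3$ of lines with non-trivial stabilizer. The orders $(p_1,p_2,p_3)$ of the stabilizers are $(2,2,p)$ with $p\ge2$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and
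\begin{equation}\label{klein}
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1+\frac2N .
\end{equation}
Thus $N=2p$, $12$, $24$ or $60$. Choose a linear form $\alpha_H$ with kernel $H$ for each of these lines, and put $f_i=\prod_{H\in\cA_i}\alpha_H$. Suitable non-zero multiples $u_i$ of $f_i^{p_i}$ are forms of degree $N$ with
\[u_1+u_2+u_3=0.\]
The group $W$ lies in a reflection group $G$ of order $N^2$, namely $G(2p,2,2)$, $G_7$, $G_{11}$ or $G_{19}$. The algebra of $G$-invariants is $\cQ=\C[u_1,u_2]$. The mirrors of $G$ are the lines $H\in\cA_i$, and the pointwise stabilizer $G_H$ is cyclic of order $p_i$. We write $\cQ_a$ for the forms of degree $a$ in $u$.

The Jacobian $\Delta=\partial(u_1,u_2)/\partial(x_1,x_2)$ is a non-zero multiple of $\prod_if_i^{p_i-1}$. After multiplying the $u_i$ by a common constant, we may and do assume
\begin{equation}\label{norm}
(\Delta/N)^N=\prod_{i=1}^3u_i^{N-N/p_i}.
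\end{equation}
The invariants of the dual action and their Jacobian are
\[v_i(y)=u_i(-y_2,y_1),\qquad \Delta^*(y)=\Delta(-y_2,y_1).\]

\subsection{Basics of Dunkl theory}\label{basics}
For $H\in\cA_i$, let $\epsilon_{H,l}\in\C G_H$ be the projection onto the functions that transform under $G_H$ like $\alpha_H^l$. A multiplicity is an array of complex numbers $\kappa_{il}$, with $i=1,2,3$ and $1\le l\le p_i-1$. We put $\kappa_{i0}=0$ and read $l$ modulo $p_i$. The Dunkl operators are
\[
T_\xi=\partial_\xi+\sum_{i=1}^3\sum_{H\in\cA_i}\frac{\alpha_H(\xi)}{\alpha_H}\sum_{l=1}^{p_i-1}\kappa_{il}\,\epsilon_{H,l},\qquad \xi\in\C^2.
\]
The Dunkl operators of $W$ are those for which $l\mapsto\kappa_{il}$ has period $|W_H|$, $H\in\cA_i$. It is therefore enough to work with $G$. We label all objects by the array
\begin{equation}\label{bdef}
b_{il}=(l+\kappa_{il})/p_i,\qquad 1\le l\le p_i-1,
\end{equation}
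and $b+1$ means that $1$ is added to every entry. The pair of Dunkl operators in the coordinate directions is $T_b$, or simply $T=(T_1,T_2)$.

We use the following results of \cite[Section 2]{DO}. The $T_\xi$ commute and are $G$-equivariant. The space
\[\mathrm{Rad}=\{f\in\cP: (q(T)f)(0)=0\text{ for all polynomials }q\}\]
is a graded $G$-stable ideal. The multiplicity is called {\em regular} if $\mathrm{Rad}=0$. This holds if and only if there is a degree-preserving isomorphism $V_b$ of $\cP$ with $V_b1=1$ and $T_\xi V_b=V_b\partial_\xi$. It holds in particular when all $\re\kappa_{il}\ge0$.

For regular $b$, the Dunkl kernel $E_b(\cdot,y)=V_be^{\langle\cdot,y\rangle}$ is the unique formal power series with
\begin{equation}\label{eigen}
T_jE_b(\cdot,y)=y_jE_b(\cdot,y)\quad(j=1,2),\qquad E_b(0,y)=1.
\end{equation}
The generalized Bessel function is $J_b(\cdot,y)=\mathsf e\,E_b(\cdot,y)$, where $\mathsf e$ is the average over $G$. Our formulas will show again that both series converge everywhere.

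\section{Reduction of the invariant Dunkl operators}

\subsection{A chain of Euler transforms}
Consider an array with three rows of lengths $p_i-1$, together with one further quantity $c$. A {\em move} consists of the following operation. Choose a cyclic permutation $(i,j,k)$ of $(1,2,3)$, an entry $A$ in row $i$ and an entry $B$ in row $j$. Put $S=A+B+c$, and replace
\begin{equation}\label{move}
A\mapsto A-S,\qquad B\mapsto B-S,\qquad C\mapsto C+S\quad\text{for every $C$ in row $k$}.
\end{equation}
The other entries and $c$ are unchanged. A move is an involution with integer coefficients. With the notation $\overline C=-c-C$, it replaces $A,B$ by $\overline B,\overline A$.

We start from the array $b$, regard the $b_{il}$ and $c$ as variables, and fix a sequence of $M$ moves. Let $A_s,B_s$ be the entries chosen in move $s$. They are linear forms in $b$ and $c$. Write
\begin{equation}\label{data}
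\begin{gathered}
A_s=\alpha_s+\delta_s(c+1),\qquad B_s=\beta_s+\varepsilon_s(c+1),\\
\sigma_s=\alpha_s+\beta_s-1,\qquad d_s=1+\delta_s+\varepsilon_s,
\end{gathered}
\end{equation}
where $\delta_s,\varepsilon_s$ are integers and $\alpha_s,\beta_s$ are affine functions of $b$.

For $(2,2,p)$ we take $M=p+1$. Put $X=b_{11}$, $Y=b_{21}$ and $Z_l=b_{3l}$. The chosen pairs, to be ordered according to their rows, are
\begin{equation}\label{dih}
\begin{array}{lll}
s=1: & \{X,\ Z_1\}, & d_s=1,\\
2\le s\le p-1: & \{X+Y+Z_{s-1}+c,\ Z_s\}, & d_s=2,\\
s=p: & \{X+Y+Z_{p-1}+c,\ \overline X\}, & d_s=1,\\
s=p+1: & \{X,\ Y\}, & d_s=1.
\end{array}
\end{equation}
These choices are possible. Indeed, the first move puts $\overline X$ in row $3$. After move $s\le p-1$, the first two rows hold $\overline{Z_s}$ and $X+Y+Z_s+c$, in this order if $s$ is odd and in the opposite order if $s$ is even. Move $p$ turns these two entries into $Y$ and $X$.

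The moves for the other three types are listed in Table \ref{tab}. There a string of digits $n_{11}|n_{21}n_{22}|n_{31}n_{32}\ldots$ stands for the form
\begin{equation}\label{pos}
C=\sum_{i,l}n_{il}b_{il}+\delta c,\qquad n_{il},\delta\in\Z_{\ge0},\qquad\sum_{i,l}n_{il}=2\delta+1 .
\end{equation}
We call such a form {\em positive}. The table is checked from top to bottom by (\ref{move}). Only the coefficients of the $b_{il}$ need to be followed. The coefficient of $c$ is then determined, because at $b_{il}=1/2$, $c=-1$ every $S$ vanishes and every entry stays equal to $1/2$. For instance, for $(2,3,3)$ the first move has $S=b_{21}+b_{31}+c$, and puts $1|10|10$ in row $1$.

\begin{table}[ht]
\small
\[
\begin{array}[t]{|r|c|c|c|c|}
\hline
\multicolumn{5}{|c|}{(2,3,3):\ G_4,\ldots,G_7}\\ \hline
s&ij&A_s&B_s&d_s\\ \hline
1&23&0|10|00&0|00|10&1\\
2&12&1|10|10&0|01|00&2\\
3&23&\overline{0|00|10}&1|11|11&2\\
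4&31&1|01|10&1|10|01&3\\
5&23&1|01|01&0|00|10&2\\
6&12&0|00|01&1|00|00&1\\ \hline
\multicolumn{5}{|c|}{(2,3,4):\ G_8,\ldots,G_{15}}\\ \hline
1&23&0|10|000&0|00|100&1\\
2&31&0|00|010&1|10|100&2\\
3&23&1|11|110&0|00|001&3\\
4&12&1|11|101&1|10|010&4\\
5&23&\overline{0|00|001}&2|11|111&3\\
6&31&1|11|011&1|01|100&4\\
7&23&1|01|010&1|10|001&3\\
8&12&1|00|000&0|01|000&1\\
9&31&1|01|001&\overline{0|01|000}&1\\
10&23&0|00|001&0|01|000&1\\ \hline
\end{array}
\quad
\begin{array}[t]{|r|c|c|c|c|}
\hline
\multicolumn{5}{|c|}{(2,3,5):\ G_{16},\ldots,G_{22}}\\ \hline
s&ij&A_s&B_s&d_s\\ \hline
1&23&0|10|0000&0|00|1000&1\\
2&31&0|00|0100&1|10|1000&2\\
3&23&1|11|1100&0|00|0010&3\\
4&12&1|11|1010&1|10|0100&4\\
5&23&\overline{0|00|0010}&2|21|1111&4\\
6&31&2|11|1110&1|11|1001&6\\
7&23&2|11|1101&1|11|0110&6\\
8&12&1|11|0101&1|01|1000&4\\
9&31&3|22|1111&\overline{1|01|1000}&4\\
10&23&1|10|0001&2|12|1111&6\\
11&23&1|10|0010&1|01|0100&3\\
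12&31&1|01|1000&2|11|0111&5\\
13&23&2|11|1011&0|01|0000&4\\
14&12&1|11|0011&1|00|0000&3\\
15&23&\overline{0|01|0000}&1|01|0001&1\\
16&31&1|01|0010&0|00|0001&2\\
17&23&0|00|0010&0|01|0000&1\\ \hline
\end{array}
\]
\caption{The moves for the exceptional groups.}\label{tab}
\end{table}

The following properties are read off from (\ref{dih}) and Table \ref{tab}.
\begin{enumerate}
\item[(P1)] We have $d_s\ge1$ and $d_1+\cdots+d_M=N-1$.
\item[(P2)] The coefficients of the $b_{il}$ in $\sigma_s$ are non-negative, with sum $2d_s$.
\item[(P3)] Each chosen entry is $C$ or $\overline C$ with $C$ positive. If $\overline C$ is chosen, then it is chosen once and $C$ is chosen twice.
\end{enumerate}
Let $\Sigma$ be the set of the chosen positive forms.

To move $s$, with rows $(i,j)$, we attach the operator $\cE_s$ on $\cQ$ given by
\begin{equation}\label{euler}
\cE_s\,u_i^lu_j^m=\frac{(-1)^{\varepsilon_sa+m}}{(\alpha_s)_{\delta_sa+l}\,(\beta_s)_{\varepsilon_sa+m}}\;u_i^lu_j^m,\qquad a=l+m.
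\end{equation}
Finally we set
\[R_b=\cE_1\cE_2\cdots\cE_M .\]
This operator fixes $1$, preserves each $\cQ_a$, and depends rationally on $b$ there. We call an array of numbers {\em generic} if its entries and $1$ are linearly independent over $\mathbb Q$. Moves with $c\in\Z$ preserve this property.

\subsection{The effect of one move}
Consider the projective line with homogeneous coordinates $u_1,u_2$. Let $a,\hat a\ge0$ be integers, and let $L:\cO(a)\to\cO(\hat a)$ be a global differential operator of order at most $n$. In the chart $z=u_i/u_j$, with $(i,j,k)$ cyclic, it has the form
\[L\big(u_j^ah(z)\big)=u_j^{\hat a}\sum_{r=0}^nc_r(z)h^{(r)}(z),\qquad c_r\in\C[z].\]
It maps $\cQ_a$ to $\cQ_{\hat a}$. The form $\varpi=u_j^2\,dz=u_2\,du_1-u_1\,du_2$ is the same for the three charts. Hence so is the homogeneous polynomial
\begin{equation}\label{sym}
\sym_n(L)=u_j^{2n+\hat a-a}c_n(z)=u_j^{\hat a-a}(u_iu_j)^n\,z^{-n}c_n(z),
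\end{equation}
which is the principal symbol of $L$ evaluated at $\varpi$. For $\lambda\in\C$, let $\cO_i^\lambda$ denote the formal local sections at $u_i=0$ of the form $w^\lambda h$, where $w$ is a local parameter and $h$ is a power series.

Let $\bB,\hat\bB$ be arrays of numbers whose difference has integer entries. We say that $L$ has {\em type $(\bB,\hat\bB)$, order $n$ and leading form $\ell$} if there are integers $m_1,m_2,m_3$ such that
\begin{enumerate}
\item[(a)] $\sym_n(L)=\ell(u)\prod_iu_i^{n-m_i}$;
\item[(b)] $L\cO_i^\lambda\subset\cO_i^{\lambda-m_i}$ for all $i$ and all $\lambda$;
\item[(c)] $L\cO_i^{1-C}\subset\cO_i^{1-\hat C}$ for all $i$ and all corresponding entries $C,\hat C$ in row $i$.
\end{enumerate}

\begin{lemma}\label{step}
Let $L$ be as above, with $\bB$ generic. Apply the same move to $\bB$ with $c=a-1$ and to $\hat\bB$ with $c=\hat a-1$, and call the results $\bB'$ and $\hat\bB'$. Let $A,B,S$ and $\hat A,\hat B,\hat S$ be the data of the two moves, and suppose $d=S-\hat S\le n$. Define $F$ on $\cQ_a$ by
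\[F\,u_i^lu_j^m=\frac{\Gamma(1-B-m)}{\Gamma(A+l)}\,u_i^lu_j^m,\]
and define $\hat F$ on $\cQ_{\hat a}$ in the same way with $\hat A,\hat B$. Then $\hat F^{-1}LF$ is the restriction to $\cQ_a$ of a differential operator $L'$ of type $(\bB',\hat\bB')$, order $n-d$ and leading form $\ell$.
\end{lemma}

\begin{proof}
We work in the chart $z=u_i/u_j$, where $u_i,u_j,u_k$ vanish at $0,\infty,-1$. We have a finite sum
\[Lz^\theta=\sum_{r\in\Z}P_r(\theta)z^{\theta+r},\]
with polynomials $P_r$ of degree at most $n$. The coefficient of $\theta^n$ in $\sum_rP_r(\theta)z^r$ is $z^{-n}c_n(z)$. For $g\in\Z$,
\begin{equation}\label{crit}
L\cO_i^\lambda\subset\cO_i^{\lambda+g}\iff P_r(\lambda+l)=0\ \text{ for all integers $r,l$ with }0\le l<g-r .
\end{equation}
The same criterion holds at $u_j=0$, in terms of $\theta^*=a-\theta$ and $r^*=\hat a-a-r$.

Put $A'=A-S=1-a-B$, $B'=B-S=1-a-A$, $g=A-\hat A$ and $h=B-\hat B$. Then $d=g+h+a-\hat a$. Define $L'z^\theta=\sum_rP_r(\theta)Q_r(\theta)z^{\theta+r}$, where
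\begin{align*}
Q_r(\theta)&=\frac{\Gamma(\hat A+\theta+r)\,\Gamma(A'+\theta)}{\Gamma(A+\theta)\,\Gamma(\hat A'+\theta+r)}\\
&=\frac{(A+\theta)_{r-g}}{(A'+\theta)_{r-g+d}}
=(-1)^d\frac{(B+\theta^*)_{r^*-h}}{(B'+\theta^*)_{r^*-h+d}} .
\end{align*}
The last equality is (\ref{poch}). The first expression shows that $L'=\hat F^{-1}LF$ on $\cQ_a$.

{\em The order and the symbol.} Since $S\notin\Z$, the poles of $Q_r$ are simple. They lie at $\theta=1-A+l$ with $0\le l<g-r$, and at $\theta^*=1-B+l$ with $0\le l<h-r^*$. By (c) and (\ref{crit}), $P_r$ vanishes at all these points. So $P_rQ_r$ is a polynomial, and $L'$ is a differential operator with Laurent polynomial coefficients. As $Q_r(\theta)\sim\theta^{-d}$ at infinity, $L'$ has order at most $n-d$, and its top coefficient satisfies $z^{d-n}c'_{n-d}=z^{-n}c_n$. By (\ref{sym}),
\[\sym_{n-d}(L')=(u_iu_j)^{-d}\sym_n(L).\]
This is (a), with $m_i'=m_i$, $m_j'=m_j$ and $m_k'=m_k-d$.

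{\em The points $u_i=0$ and $u_j=0$.} Condition (b) only restricts the range of $r$, so it is inherited. By genericity, $Q_r$ has no pole in $\Z$, and none in $-C+\Z$ if $C$ is an entry of row $i$ other than $A$. Hence the zeros of $P_r$ in these sets persist. By (\ref{crit}), $L'$ preserves $\C[[z]]$, so its coefficients are regular at $z=0$. It also satisfies (c) for these entries $C$. Moreover, $Q_r$ vanishes at $\theta=1-A'+l$ for $0\le l<g-d-r$. As $A'-\hat A'=g-d$, this is (c) for $A'$. The last expression for $Q_r$ gives the same conclusions at $u_j=0$.

{\em The point $u_k=0$.} Put
\[K=z^{\hat A-1}Lz^{1-A},\qquad K'=z^{\hat A'-1}L'z^{1-A'}.\]
By (c) for $A$ and $A'$, these operators have polynomial coefficients. For a base point $z_0$, define formally
\[\partial^\mu(z-z_0)^\lambda=\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1-\mu)}(z-z_0)^{\lambda-\mu},\qquad \lambda,\ \lambda-\mu\notin\Z .\]
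Applying both sides to $z^{A'-1+\theta}$, we see that for $z_0=0$
\begin{equation}\label{frac}
K'=\partial^{\hat S}K\partial^{-S}.
\end{equation}
The rules $\partial^\mu\partial^{\mu'}=\partial^{\mu+\mu'}$ and $\partial^\mu z=z\partial^\mu+\mu\partial^{\mu-1}$ hold for every $z_0$. They turn the right side of (\ref{frac}) into a finite sum $\sum\gamma_{ef}z^e\partial^f$, with $e\in\Z_{\ge0}$, $f\in\Z$, and coefficients independent of $z_0$. The operators $z^e\partial^f$ are linearly independent on the generic power $z^\lambda$. Indeed, for fixed $e-f$ they produce rational functions of $\lambda$ of distinct degrees $f$. So this sum equals $K'$ term by term, and (\ref{frac}) holds for $z_0=-1$ as well.

Powers of $z$ are units at $z=-1$. Hence $K$ satisfies the same inclusions there as $L$, and $K'$ the same as $L'$. For generic $\lambda$ we obtain
\[K'\cO_k^\lambda\subset\partial^{\hat S}K\cO_k^{\lambda+S}\subset\cO_k^{\lambda-m_k+d}.\]
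This is a polynomial condition on $\lambda$, so (b) holds for all $\lambda$. If $C$ is an entry in row $k$, then $C$ and $C+S$ are not integers, and
\[K'\cO_k^{1-C-S}\subset\partial^{\hat S}K\cO_k^{1-C}\subset\cO_k^{1-\hat C-\hat S}.\]
This is (c).
\end{proof}

\subsection{The conjugation theorem}
Let $\ell$ be a linear form in two variables. The operators
\[D_\ell=\ell(v_1(T_b),v_2(T_b)),\qquad \Lambda_b=\Delta^*(T_b)\circ\Delta\]
commute with $G$. On invariants they act as differential operators, with principal symbols $\ell(v(\eta))$ and $\Delta(x)\Delta^*(\eta)$. In the variables $u$ they have polynomial coefficients, because they preserve $\cQ$. They are homogeneous in $u$, of degrees $-1$ and $0$.

\begin{lemma}\label{start}
The operator $D_\ell:\cO(a)\to\cO(a-1)$ has type $(b,b)$, order $N$ and leading form $\ell$. The operator $\Lambda_b:\cO(a)\to\cO(a)$ has type $(b+1,b)$, order $2N-2$ and constant leading form $N^2$.
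\end{lemma}

\begin{proof}
Euler's identity gives $\varpi=(\Delta/N)(x_2\,dx_1-x_1\,dx_2)$. Also $v_i(x_2,-x_1)=u_i(x)$ and $\Delta^*(x_2,-x_1)=\Delta(x)$. Therefore
\[\sym_N(D_\ell)=\ell(u)\,(\Delta/N)^N,\qquad \sym_{2N-2}(\Lambda_b)=N^2(\Delta/N)^{2N}.\]
By (\ref{norm}), this is (a), with $m_i=N/p_i$ and $m_i=2N/p_i-2$ respectively.

Fix $i$. Conjugating either operator by $u_i^\lambda$ amounts to replacing $T_\xi$ by
\[T_\xi^\lambda=T_\xi+\lambda\,\partial_\xi u_i/u_i .\]
For $h\in\Z$ the space $f_i^h\cP$ is $G$-stable, and $T^\lambda_\xi(f_i^h\cP)\subset f_i^{h-1}\cP$. Let $H\in\cA_i$, and expand an element of $f_i^h\cP$ in powers of $\alpha_H$ with $G_H$-invariant coefficients. If its term of order $h$ is $\alpha_H^h\phi$, then the term of order $h-1$ of its image is
\[\alpha_H(\xi)\,(h+\kappa_{ih}+p_i\lambda)\,\alpha_H^{h-1}\phi .\]
So $f_i^h\cP$ is stable under all $T^\lambda_\xi$ when $h+\kappa_{ih}+p_i\lambda=0$. Note also that the invariants in $f_i^h\cP$ are $u_i^{\lceil h/p_i\rceil}\cQ$.

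For any $\lambda$, the two conjugated operators map $\cQ$ into the invariants of $f_i^{-N}\cP$ and of $f_i^{p_i+1-2N}\cP$, respectively. In both cases this space is $u_i^{-m_i}\cQ$. Next take $\lambda=1-b_{il}$ and $h=l-p_i$. Then $f_i^h\cP$ is stable, it contains $\cQ$ and $\Delta u_i^{-1}\cQ$, and its invariants are $\cQ$. Hence
\[D_\ell(u_i^{1-b_{il}}\cQ)\subset u_i^{1-b_{il}}\cQ,\qquad \Lambda_b(u_i^{-b_{il}}\cQ)\subset u_i^{1-b_{il}}\cQ .\]
An inclusion $L(u_i^\lambda\cQ)\subset u_i^\mu\cQ$ means that $u_i^{-\mu}Lu_i^\lambda$ has polynomial coefficients. It therefore implies $L\cO_i^\lambda\subset\cO_i^\mu$. This proves (b) and (c).
\end{proof}

\begin{theorem}\label{main}
The multiplicity $b$ is regular if and only if
\begin{equation}\label{reg}
C|_{c=-1}\notin\{0,-1,-2,\ldots\}\qquad\text{for all }C\in\Sigma .
\end{equation}
In that case $b+1$ is regular and each $\cE_s$ is defined and invertible. On $\cQ=\C[u_1,u_2]$ we have
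\begin{equation}\label{conj}
v_2(T_b)R_b=R_b\frac{\partial}{\partial u_1},\qquad v_1(T_b)R_b=-R_b\frac{\partial}{\partial u_2},
\end{equation}
and
\begin{equation}\label{shift}
\Lambda_bR_{b+1}=\nu(b)R_b,\qquad \nu(b)=(-1)^MN^2\prod_{s=1}^M(\alpha_s)_{2\delta_s+1}(\beta_s)_{2\varepsilon_s+1}\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
First let $b$ be generic. At $c=a-1$ we have $A_s=\alpha_s+\delta_sa$ and $B_s=\beta_s+\varepsilon_sa$. By (\ref{poch}), the operator $F$ of Lemma \ref{step} for move $s$ is
\begin{equation}\label{FE}
F_s=\frac{\Gamma(1-\beta_s)}{\Gamma(\alpha_s)}\,\cE_s ,
\end{equation}
and the factor does not depend on $a$.

Let $a\ge1$, and let $\ell(u)$ be proportional to no $u_i$. Apply Lemma \ref{step} $M$ times, starting from $D_\ell$. In move $s$ we have $d=d_s$. By (P1), $R_b^{-1}D_\ell R_b$ agrees on $\cQ_a$ with an operator of order one and symbol $\ell\prod_iu_i^{1-m_i}$. This symbol is a linear form, so it equals $\ell$. Now $\partial/\partial u_1$ and $\partial/\partial u_2$ have symbols $u_2$ and $-u_1$, and there is no non-zero operator $\cO(a)\to\cO(a-1)$ of order zero. By linearity in $\ell$, this proves (\ref{conj}) on $\cQ_a$. On $\cQ_0$ both sides vanish.

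Next start from $\Lambda_b$. By (P2) we now have $d=2d_s$. We arrive at an operator of order zero, with symbol $N^2\prod_iu_i^{-m_i}$. This symbol is a constant, so the operator is $N^2$. Replacing $b$ by $b+1$ adds $2\delta_s+1$ to $\alpha_s$ and $2\varepsilon_s+1$ to $\beta_s$. Hence (\ref{FE}) gives
\[R_b^{-1}\Lambda_bR_{b+1}=N^2\prod_{s=1}^M\frac{\Gamma(1-\beta_s)\,\Gamma(\alpha_s+2\delta_s+1)}{\Gamma(\alpha_s)\,\Gamma(-\beta_s-2\varepsilon_s)}=\nu(b).\]

It remains to determine the regular set. If $0\ne f\in\mathrm{Rad}$, then $\prod_{g\in G}f\circ g$ is a non-zero invariant in $\mathrm{Rad}$. By averaging, an invariant lies in $\mathrm{Rad}$ as soon as it pairs to zero with all invariant $q$. So $b$ is regular if and only if the determinants
\[\mathcal D_a(b)=\det\Big(v_2(T_b)^l(-v_1(T_b))^{a-l}\,u_1^mu_2^{a-m}\Big)_{l,m=0}^a,\qquad a\ge0,\]
are all non-zero. They are polynomials in $b$. For generic $b$, (\ref{conj}) shows that $\mathcal D_a(b)\det(R_b|_{\cQ_a})=\prod_ll!\,(a-l)!$. For a form $C=\gamma+\delta(c+1)$ put $\pi_a(C)=\prod_{l=0}^a(\gamma)_{\delta a+l}$. Then
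\[\det(\cE_s|_{\cQ_a})^{-1}=\pm\pi_a(A_s)\pi_a(B_s),\qquad \pi_a(\overline C)=\pm\pi_a(C)^{-1}.\]
By (P3), $\mathcal D_a(b)$ is a non-zero constant times $\prod_{C\in\Sigma}\pi_a(C)$. This holds for generic $b$, hence for all $b$, and (\ref{reg}) follows.

Condition (\ref{reg}) is preserved by $b\mapsto b+1$. By (P3) and (\ref{poch}), it makes all Pochhammer symbols in (\ref{euler}) and (\ref{shift}) finite and non-zero. So (\ref{conj}) and (\ref{shift}) extend to all regular $b$ by continuity.
\end{proof}

\begin{remark}
The regular multiplicities are known for all complex reflection groups \cite{DJO, DO, GJ}. The role of (\ref{reg}) is to show that our factorization excludes none of them.
\end{remark}

\section{The explicit formulas}

\subsection{The generalized Bessel function}
Let move $s$ have rows $(i,j)$. Define a linear map $\Phi_s(t)$ of the plane $u_1+u_2+u_3=0$ by
\[(u_i,u_j)\longmapsto t^{-\delta_s}(t-1)^{-\varepsilon_s}\Big(\frac{u_i}{t},\ \frac{u_j}{t-1}\Big).\]
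With $u\wedge v=u_1v_2-u_2v_1$ and $t=(t_1,\ldots,t_M)$, put
\begin{align*}
\Omega(t;x,y)&=\big(\Phi_M(t_M)\cdots\Phi_1(t_1)\,u(x)\big)\wedge v(y),\\
\Psi_b(\zeta)&=\sum_{a=0}^\infty\frac{\zeta^a}{a!\,(\sigma_1)_{d_1a}\cdots(\sigma_M)_{d_Ma}} .
\end{align*}
The function $\Omega$ does not depend on $b$. By (P1), $\Psi_b$ is a ${}_0F_{N-1}$ series with argument $\zeta/\prod_sd_s^{d_s}$ and parameters $(\sigma_s+r)/d_s$, $0\le r<d_s$.

Let $\omega_b=\omega_1\otimes\cdots\otimes\omega_M$. Omitting the index $s$ on the right, the factors are
\[
d\omega_s(t)=\begin{cases}
\dfrac{\Gamma(\alpha)\Gamma(\beta)}{2\pi\mathrm i\,\Gamma(\sigma)}\,t^{-\alpha}(1-t)^{-\beta}dt&\text{on }\tfrac12+\mathrm i\mathbb R,\text{ if }\delta,\varepsilon\ge0,\\[3mm]
\dfrac{\Gamma(\alpha)}{\Gamma(\sigma)\Gamma(1-\beta)}\,t^{-\alpha}(t-1)^{-\beta}dt&\text{on }(1,\infty),\text{ if }\varepsilon<0,\\[3mm]
\dfrac{\Gamma(\beta)}{\Gamma(\sigma)\Gamma(1-\alpha)}\,(-t)^{-\alpha}(1-t)^{-\beta}dt&\text{on }(-\infty,0),\text{ if }\delta<0.
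\end{cases}
\]
We use principal branches, and the vertical line is oriented upwards.

\begin{theorem}\label{bessel}
For every regular $b$,
\begin{equation}\label{Jser}
J_b(\cdot,y)=R_b\,e^{u\wedge v(y)},\qquad J_b=\nu(b)^{-1}\Lambda_bJ_{b+1}.
\end{equation}
If all $\re b_{il}>1/2$, then $b$ is regular, and for all $x,y\in\C^2$
\begin{equation}\label{Jint}
J_b(x,y)=\int\Psi_b(\Omega(t;x,y))\,d\omega_b(t).
\end{equation}
The complex measure $\omega_b$ has finite total variation, and the integrand is bounded in $t$, locally uniformly in $x,y$.
\end{theorem}

\begin{proof}
Averaging (\ref{eigen}) gives $v_i(T)J_b=v_i(y)J_b$. By (\ref{conj}), the series $R_b^{-1}J_b$ is an eigenfunction of $\partial/\partial u_1$ and $\partial/\partial u_2$, with eigenvalues $v_2(y)$ and $-v_1(y)$. Its constant term is $1$. This proves the first identity in (\ref{Jser}), and the second follows from (\ref{shift}).

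Now let $\re b_{il}>1/2$. A positive form (\ref{pos}) satisfies
\[C|_{c=-1}=\tfrac12+\sum n_{il}(b_{il}-\tfrac12).\]
So at $c=-1$ we have $\re C>1/2$ and $\re\overline C<1/2$. In particular $b$ is regular. In the same way, (P2) gives $\re\sigma_s>0$. Hence each $\omega_s$ has finite total variation. The map $\Phi_s(t)$ is bounded on the corresponding contour. At infinity this holds because $d_s\ge1$. At a finite endpoint it holds because the relevant integer, $\delta_s$ or $\varepsilon_s$, is at most $-1$.

The beta integrals of Cauchy and Euler state that, for $\re(A+B)>1$,
\begin{align*}
\frac1{2\pi\mathrm i}\int_{\frac12+\mathrm i\mathbb R}t^{-A}(1-t)^{-B}dt&=\frac{\Gamma(A+B-1)}{\Gamma(A)\Gamma(B)},\\
\int_1^\infty t^{-A}(t-1)^{-B}dt&=\frac{\Gamma(A+B-1)\Gamma(1-B)}{\Gamma(A)}\qquad(\re B<1).
\end{align*}
The third contour reduces to the second by $t\mapsto1-t$. Let $l,m\ge0$ with $l+m=a$, and put $e=\delta_sa+l$, $f=\varepsilon_sa+m$. In all three cases we get
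\[\int t^{-e}(t-1)^{-f}d\omega_s(t)=\frac{(-1)^f(\sigma_s)_{d_sa}}{(\alpha_s)_e(\beta_s)_f}.\]
Comparison with (\ref{euler}) yields
\[(\cE_sh)(u)=\frac1{(\sigma_s)_{d_sa}}\int h(\Phi_s(t)u)\,d\omega_s(t),\qquad h\in\cQ_a .\]
Compose these $M$ formulas and apply the result to $(u\wedge v(y))^a/a!$. Since $\Omega$ is bounded and $\Psi_b$ is entire, we may sum over $a$ under the integral sign. This gives (\ref{Jint}).
\end{proof}

\subsection{The Dunkl kernel}
Define
\[h_{ij}(\eta,y)=\int_0^1(\partial_jv_i)\big(y+\tau(\eta-y)\big)\,d\tau,\qquad\Theta(\eta,y)=\det\big(h_{ij}(\eta,y)\big)_{i,j=1}^2 .\]
Thus $\Theta$ is a Bezoutian of $v_1,v_2$. It is a homogeneous polynomial of degree $2N-2$ in $(\eta,y)$, and it does not depend on $b$.

\begin{theorem}\label{kernel}
Let $b$ be a regular multiplicity of an irreducible finite complex reflection group of rank two. Then
\begin{equation}\label{EJ}
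E_b(x,y)=\frac{N^2}{\nu(b)}\,\Theta(T_b,y)\big[\Delta(x)J_{b+1}(x,y)\big].
\end{equation}
Let $q\ge1$ be any integer such that all $\re b_{il}+q>1/2$. Then for all $x,y\in\C^2$,
\begin{equation}\label{Eint}
E_b(x,y)=\frac{N^2}{\prod_{r=0}^{q-1}\nu(b+r)}\int\Theta(T_b,y)\,\Delta\,\Lambda_{b+1}\cdots\Lambda_{b+q-1}\big[\Psi_{b+q}(\Omega)\big]\,d\omega_{b+q}(t),
\end{equation}
where $\Omega=\Omega(t;x,y)$ and the operators act on $x$.
\end{theorem}

\begin{proof}
A polynomial that transforms under $G$ like $\Delta$ vanishes to order at least $p_i-1$ on each $H\in\cA_i$. It therefore lies in $\Delta\cQ$. So $D_i^+=\Delta^{-1}v_i(T_b)\Delta$ preserves $\cQ$. Since the Dunkl operators commute, $\Lambda_bD_i^+=v_i(T_b)\Lambda_b$. By (\ref{shift}), $\Lambda_b=\nu(b)R_bR_{b+1}^{-1}$ on $\cQ$. Using (\ref{conj}) for $b$ and for $b+1$, we obtain the shift relation $D_i^+=v_i(T_{b+1})$ on $\cQ$. Consequently $\phi=\Delta\,J_{b+1}(\cdot,y)$ satisfies
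\[v_i(T_b)\phi=v_i(y)\phi,\qquad i=1,2.\]

We have $v_i(\eta)-v_i(y)=\sum_jh_{ij}(\eta,y)(\eta_j-y_j)$. By Cramer's rule, each product $(\eta_j-y_j)\Theta(\eta,y)$ lies in the ideal generated by the $v_i(\eta)-v_i(y)$. Hence
\[(T_j-y_j)\,\Theta(T,y)\phi=0,\qquad j=1,2.\]
The lowest term of $\phi$ is $\Delta$, of degree $2N-2$. The part of $\Theta$ of degree $2N-2$ in $\eta$ is $\Theta(\eta,0)=\Delta^*(\eta)/N^2$. So the constant term of $\Theta(T,y)\phi$ is $N^{-2}\Lambda_b1=N^{-2}\nu(b)$. Uniqueness in (\ref{eigen}) proves (\ref{EJ}).

To get (\ref{Eint}), use the second identity of (\ref{Jser}) $q-1$ times, and then (\ref{Jint}) for $b+q$. Dunkl operators are continuous on the space of entire functions, so they pass under the integral sign.
\end{proof}

\begin{corollary}\label{cor}
If all $\re\kappa_{il}\ge0$, then
\[E_b(x,y)=\frac{N^2}{\nu(b)}\sum_{r=0}^{2N-2}\int\rho_r(t;x,y)\,\Psi_{b+1}^{(r)}(\Omega(t;x,y))\,d\omega_{b+1}(t).\]
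Here the $\rho_r$ are polynomial in $x,y,b$ and rational in $t$. They are defined by
\[\sum_r\rho_r\tau^r=\Theta(T_b+\tau\nabla_x\Omega,\,y)\,\Delta .\]
\end{corollary}

\begin{proof}
We have $\re b_{il}>0$, so we may take $q=1$. As $\Omega$ is invariant in $x$,
\[T_\xi\big(f\,\Psi^{(r)}(\Omega)\big)=(T_\xi f)\,\Psi^{(r)}(\Omega)+f\,\partial_\xi\Omega\;\Psi^{(r+1)}(\Omega).\]
Apply this rule repeatedly in (\ref{Eint}).
\end{proof}

\subsection{The intertwining operator}
Write $\Theta(\eta,y)=\sum_\gamma\eta^\gamma\Theta_\gamma(y)$, a finite sum over multi-indices. Let $b^0_{il}=l/p_i$ be the array of the zero multiplicity, so that $V_{b^0}$ is the identity.

\begin{theorem}\label{inter}
Let $b$ and $b'$ be regular. On $\cP$ we have
\begin{equation}\label{VV}
V_bV_{b'}^{-1}=\frac{N^2}{\nu(b)}\sum_{|\gamma|\le2N-2}T_b^\gamma\circ\Delta\circ R_{b+1}R_{b'}^{-1}\circ\mathsf e\circ\Theta_\gamma(T_{b'}).
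\end{equation}
On $\cQ$ this operator equals $R_bR_{b'}^{-1}$. The choices $b'=b^0$ and $b=b^0$ give the intertwining operator and its inverse.

Moreover, let $\mu$ be the invariant probability measure on the unit sphere of $\C^2$. If $f\in\cP$ is homogeneous of degree $n$, then
\begin{equation}\label{Vint}
V_bf(x)=(n+1)!\int_{|y|=1}f(y)\,E_b(x,\bar y)\,d\mu(y),
\end{equation}
with $E_b$ given by (\ref{Eint}).
\end{theorem}

\begin{proof}
The Taylor coefficients of $E_{b'}(\cdot,y)$ with respect to $y$ span $\cP$, and $V_bV_{b'}^{-1}$ maps $E_{b'}(\cdot,y)$ to $E_b(\cdot,y)$. On the other hand, by (\ref{eigen}) and (\ref{Jser}),
\[R_{b+1}R_{b'}^{-1}\,\mathsf e\,\Theta_\gamma(T_{b'})E_{b'}(\cdot,y)=\Theta_\gamma(y)J_{b+1}(\cdot,y).\]
By (\ref{EJ}), the right side of (\ref{VV}) also maps $E_{b'}(\cdot,y)$ to $E_b(\cdot,y)$. Both sides preserve degrees, so they are equal.

The operator $V_bV_{b'}^{-1}$ commutes with $G$, so it maps $J_{b'}$ to $J_b$. The same is true of $R_bR_{b'}^{-1}$. The Taylor coefficients of $J_{b'}$ span $\cQ$, so the two operators agree there.

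Finally, $E_b(x,\bar y)=\sum_\gamma V_b(x^\gamma)\bar y^\gamma/\gamma!$. The monomials are orthogonal for $\mu$, with $\int|y^\gamma|^2d\mu=\gamma!/(|\gamma|+1)!$. This gives (\ref{Vint}).
\end{proof}

\begin{remark}
The passage from the kernel to (\ref{Vint}) through the Fischer product is the device used in \cite[Section 3]{DL}.
\end{remark}

\subsection{Examples}

\begin{ex}(Real dihedral groups)
The symmetry group of the regular $2p$-gon, with the usual multiplicities $k_1,k_2$, corresponds to
\[X=k_1+\tfrac12,\qquad Y=k_2+\tfrac12,\qquad Z_l=l/p\]
in (\ref{dih}). The regular $p$-gon with $p$ odd is the case $k_2=0$. Condition (\ref{reg}) says that none of the numbers $k_1+\frac12$, $k_2+\frac12$ and $k_1+k_2+l/p$, $1\le l<p$, is a non-positive integer. This is the regular set of \cite{DJO}. On all of it, (\ref{Eint}) is a $(p+1)$-fold integral for the kernel studied in \cite{DL}.
\end{ex}

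\begin{ex}(The group $G_4$)
Here $b_{11}=\frac12$ and $(b_{31},b_{32})=(\frac13,\frac23)$. The two free parameters are $b_{21}$ and $b_{22}$. Table \ref{tab} gives
\[
\begin{array}{c|cccccc}
s&1&2&3&4&5&6\\ \hline
\alpha_s&b_{21}&b_{21}-\frac16&\frac23&b_{22}-\frac16&b_{22}+\frac16&\frac23\\[1mm]
\beta_s&\frac13&b_{22}&b_{21}+b_{22}-\frac12&b_{21}+\frac16&\frac13&\frac12\\[1mm]
(\delta_s,\varepsilon_s)&(0,0)&(1,0)&(-1,2)&(1,1)&(1,0)&(0,0)
\end{array}
\]
Formula (\ref{Jint}) is a six-fold integral of a ${}_0F_{11}$ series.
\end{ex}

\begin{ex}(A check of the constants)
Take $p=2$ and $\kappa=0$. Then (\ref{norm}) holds for
\[u_1=\tfrac1{16}(x_1^2+x_2^2)^2,\qquad u_2=-\tfrac1{16}(x_1^2-x_2^2)^2,\qquad\Delta=\tfrac18(x_1^5x_2-x_1x_2^5).\]
The three transforms (\ref{euler}) give $Ru_1=\frac83(u_1+2u_2)$ and $Ru_2=-\frac83(2u_1+u_2)$. Direct differentiation gives $v_1(\partial)u_1=\frac14$ and $v_1(\partial)u_2=-\frac18$. So $v_1(\partial)Ru_1=0$ and $v_1(\partial)Ru_2=-1$, in agreement with (\ref{conj}). Also $\Delta^*(\partial)\Delta=\frac{15}4$. This is the value of $\nu=16XYZ_1(X+Y+Z_1-1)_3$ at $X=Y=Z_1=\frac12$.
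\end{ex}

\section{Conclusions}
For every irreducible complex reflection group of rank two and every regular multiplicity, a fixed finite chain of Euler transforms reduces the invariant Dunkl operators to two partial derivatives. This gives finite-dimensional integral expressions for the Bessel function, the Dunkl kernel and the intertwining operator, and a closed formula for the inverse of the latter.

Two limitations remain. The measures $\omega_b$ are complex, so for real groups our formulas do not display R\"osler's positivity. Also, the proof uses that homogeneous invariants are functions of one variable, and it gives no formula in rank three or higher.

\section*{List of notations}

\begin{center}
\begin{tabular}{|c||l|}
\hline
$N$, $p_i$ & orders of the projective group and of its stabilizers\\ \hline
$u_i$, $v_i$; $\Delta$, $\Delta^*$ & invariants of degree $N$ in $x$, $y$; their Jacobians\\ \hline
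$b_{il}$ & $(l+\kappa_{il})/p_i$\\ \hline
$M$ & number of moves: $p+1$, $6$, $10$ or $17$\\ \hline
$\alpha_s,\beta_s,\sigma_s,\delta_s,\varepsilon_s,d_s$ & data of move $s$, see (\ref{data})\\ \hline
$\cE_s$, $R_b$ & Euler transforms (\ref{euler}) and their product\\ \hline
$\Lambda_b$, $\nu(b)$ & $\Delta^*(T_b)\circ\Delta$ and the constant $\Lambda_b1$, see (\ref{shift})\\ \hline
$\Omega$, $\Psi_b$, $\omega_b$ & argument, series and measure in (\ref{Jint})\\ \hline
$\Theta$ & Bezoutian of $v_1,v_2$\\ \hline
\end{tabular}
\end{center}

\end{document}
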